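\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propose}[thm]{Proposition}
\newtheorem*{thmT}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Syz}{Syz}
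\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Rationality of $F$-thresholds $c^I(J)$ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $F$-threshold $c^I(J)$ in a two dimensional ring $R$ of characteristic $p>0$ is rational in two cases: when $R$ and $J$ are graded and $I$ is arbitrary, and when $R$ is local with residue field algebraic over $\F_p$ and both ideals are arbitrary. The first case generalizes a theorem of Trivedi, in which $J=\m$ and $I$ is graded.

These hypotheses cannot be dropped. Over every algebraically closed field other than $\overline{\F}_p$ we construct a transcendental $c^I(f)$ with $R$ and $I$ graded, and a normal surface singularity with transcendental $c^{\m}(\m)$.

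For graded ideals in a two dimensional normal standard graded domain of characteristic $0$, we also prove that the $F$-thresholds of the reductions mod $p$ have a rational limit. For large $p$ they equal this limit or have $p$ in the denominator.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local or graded ring of characteristic $p>0$, and let $I$ and $J$ be ideals with $J\subseteq\sqrt I\subseteq\m$. The {\em $F$-threshold} of $J$ with respect to $I$ is
$$c^I(J)=\lim_{q\to\infty}\frac{\max\{r\mid J^r\not\subseteq I^{[q]}\}}{q},\qquad q=p^e.$$
It was defined in \cite{MTW} for regular rings and in \cite{HMTW} in general. The limit exists by \cite{DNP}.

The question whether $c^I(J)$ is rational goes back to \cite{MTW}, and is taken up for singular rings in \cite{TrW}. The answer is yes for $F$-finite regular rings (\cite{BMS}, \cite{ST}) and their direct summands (\cite{AHN}), because there the $F$-thresholds are $F$-jumping numbers in a regular ring. In a singular ring the two invariants differ, so results on $F$-jumping numbers, such as \cite{ST} or the irrational examples of \cite{Aj}, do not decide the question. Extending her work with Watanabe \cite{TrW}, Trivedi proved the following.

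\begin{thmT}[\cite{T}]
Let $R$ be a two dimensional standard graded domain and $I$ a graded ideal of finite colength. Then $c^I(\m)$ is rational, and is given by a strong Harder--Narasimhan (HN) slope of the syzygy bundle of $I$.
\end{thmT}

In this paper we study the question for all ideals in dimension two. Our first result keeps a grading only on $R$ and $J$.

\begin{thmA}
Let $R$ be an $\N$-graded ring of dimension $\leq 2$, finitely generated over a field $R_0$ of characteristic $p$. Let $J$ be a graded ideal, and let $I$ be any proper ideal of $R_\m$ with $JR_\m\subseteq\sqrt I$. Then $c^I(J)$ is rational.
\end{thmA}

Over small fields no grading is needed.

\begin{thmB}
Let $R$ be a Noetherian local ring of characteristic $p$ and dimension $\leq2$, whose residue field is algebraic over $\F_p$. Then every $F$-threshold $c^I(J)$ in $R$ is rational.
\end{thmB}

In both theorems $R$ may be nonnormal, reducible or nonreduced, and the ideals need not have finite colength. The remaining hypotheses cannot be removed, in any characteristic.

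\begin{thmC}
Let $k\neq\overline{\F}_p$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item There are a two dimensional standard graded normal complete intersection $R$ over $k$, a graded ideal $I$ of finite colength, and a sum $f$ of two forms, such that $c^I(f)$ is transcendental.
\item There is a two dimensional normal local complete intersection $(R,\m)$, essentially of finite type over its residue field $k$, such that $c^\m(\m)$ is transcendental.
\end{enumerate}
\end{thmC}

In local rings of dimension one all $F$-thresholds are rational (see Proposition~\ref{norm}), so these examples have the least possible dimension. Theorems B and C together give the following.

\begin{corD}
A field $k$ of characteristic $p$ is algebraic over $\F_p$ if and only if all $F$-thresholds are rational in all two dimensional Noetherian local rings of characteristic $p$ with residue field $k$.
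\end{corD}

Trivedi also showed that $c^I(\m)$ converges under reduction mod $p$, and that for large $p$ a value different from the limit has $p$ in its denominator (\cite[Theorems D and E]{T}). For normal rings we extend these two statements to every graded $J$.

\begin{thmE}
Let $R$ be a two dimensional standard graded normal domain over an algebraically closed field of characteristic $0$. Let $I$ and $J$ be graded ideals with $0\neq J\subseteq\sqrt I\subseteq\m$, and let $(R_s,I_s,J_s)$ denote the reductions mod $p_s$ in a suitable spread. Then there is $c^I_\infty(J)\in\Q$ such that
\begin{enumerate}
\item $c^{I_s}(J_s)=c^I_\infty(J)+O(1/p_s)$, and
\item if $p_s\gg0$ and $c^{I_s}(J_s)\neq c^I_\infty(J)$, then $p_s$ divides the denominator of $c^{I_s}(J_s)$.
\end{enumerate}
\end{thmE}

When $I$ is not graded, its syzygy bundle lives only on the punctured spectrum. We show that, for a normal ring, a Frobenius pull back of this bundle comes from a projective curve in the setting of Theorem A. In the setting of Theorem B it becomes trivial on an \'etale cover. For Theorem C we construct bundles whose Frobenius pull backs are given by explicit products of $2\times2$ matrices. The digits of the threshold then record the $n$ for which $(1+t)^n=1+t^n$, where $t$ is transcendental. These $n$ are the powers of $p$.

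Several ideas come from earlier work. Finiteness arguments over finite fields were used by Brenner \cite{Br} for bundles on curves, and by Monsky and Teixeira \cite{MT} for power series in two variables. The critical divisors of Section~4 generalize the critical points of Hern\'andez and Teixeira \cite{HT}, who treated binary forms. The link between thresholds of parameter ideals and test modules is from \cite{HMTW}. The sequence $(1+t)^n-t^n-1$ is Lech's example \cite{Le}.

The paper is organised as follows. In Section~2 we compare a ring with its normalization. In Section~3 we study Frobenius pull backs of the syzygy bundle. Theorems A and B are proved in Section~4, Theorem C and Corollary D in Section~5, and Theorem E in Section~6.

\section{$F$-thresholds and the normalization}

\begin{notations}
Let $(R,\m)$ be local, $I=(g_1,\ldots,g_n)$ and $J=(f_1,\ldots,f_l)$. For an $R$-algebra $B$, let $\Syz(B)\subseteq B^n$ be the module of syzygies of $g_1,\ldots,g_n$. Let $B^\infty$ be the perfection of $B$, that is, the direct limit under Frobenius.

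Put $\D=\Z[1/p]\cap[0,\infty)$. For $a\in\D^l$ write $|a|=\sum a_j$ and $f^a=\prod f_j^{a_j}\in R^\infty$. For $t\in\D$ let $J^{\langle t\rangle}\subseteq R^\infty$ be the ideal generated by the $f^a$ with $|a|=t$. Vectors are ordered componentwise.
\end{notations}

\begin{lemma}\label{perf}
$c^I(J)=\inf\{t\in\D\mid J^{\langle t\rangle}\subseteq IR^\infty\}$.
\end{lemma}

\begin{proof}
Rounding down shows that
\begin{equation}\label{round}
|a|\geq (r+l)/q\ \Longrightarrow\ a\geq b/q\ \text{ for some $b\in\N^l$ with $|b|=r$}.
\end{equation}
So $J^r\subseteq I^{[q]}$ implies $J^{\langle (r+l)/q\rangle}\subseteq IR^\infty$. Conversely, if $J^{\langle r/q\rangle}\subseteq IR^\infty$, then $J^{(r+l)q'}\subseteq (J^r)^{[q']}\subseteq I^{[qq']}$ for $q'\gg0$. Now let $q\to\infty$.
\end{proof}

Thus $c^I(J)$ does not change on passing to $R_{\rm red}$, and
\begin{equation}\label{scale}
c^{I^{[q]}}(J)=q\,c^I(J),\qquad c^{I^{[q]}}(J^{[q]})=c^I(J).
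\end{equation}
It is also unchanged by a flat local extension. We may therefore assume that $R$ is complete and reduced, with an algebraically closed coefficient field $k$. Let $\dim R\leq2$. Let $S=\prod S_j$ be the normalization, where the $S_j$ are complete local domains, and let $\fc$ be the conductor.

Let $\Omega$ be the valuation ring of an algebraic closure of $k((z))$. Its valuation $v$ takes values in $\Q\cup\{\infty\}$.

\begin{defn}
Suppose $\dim S_j=2$. A {\em branch} of $S_j$ is a local $k$-algebra map $\psi:S_j\to\Omega$ whose kernel has height one. Let $L_\psi\subseteq\Omega^n$ be the $\Omega$-span of $\psi(\Syz(S_j^\infty))$. We call $L_\psi$ {\em rational} if $\m_\Omega L'\subseteq L_\psi\subseteq L'$ for some finitely generated submodule $L'\subseteq\Omega^n$.
\end{defn}

Replacing the $g_i$ by their $q$-th powers replaces $L_\psi$ by its image under Frobenius. This does not affect rationality.

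\begin{propose}\label{norm}
Suppose that, for every $S_j$ of dimension two with $JS_j\ne0$,
\begin{enumerate}
\item $c^{IS_j}(JS_j)$ is rational, and
\item $L_\psi$ is rational for every branch $\psi$ of $S_j$ with $\psi(\fc)=0$.
\end{enumerate}
Then $c^I(J)$ is rational.
\end{propose}

\begin{proof}
Put $c=c^I(J)$ and $c_S=\max_j c^{IS_j}(JS_j)\leq c$. Thresholds in a field or a discrete valuation ring are rational, so $c_S\in\Q$. We may assume $c_S<c$.

Choose $q$ and $t_0\in\frac1q\N$ with $c_S<t_0<t_0+l/q<c$. By (\ref{round}),
$$c=t_0+\max_h\theta(h),\qquad \theta(h)=\inf\{t\in\D\mid J^{\langle t\rangle}h\subseteq IR^\infty\},$$
where $h$ runs over the finitely many $f^{b/q}$ with $b\in\N^l$ and $|b|=t_0q$. It suffices to show that each $\theta(h)$ is rational.

Since $t_0>c_S$, we can write $h=\sum u_ig_i$ with $u\in(S^\infty)^n$. Put $Z=(R/\fc)^\infty$ and $Z'=(S/\fc)^\infty$. The radical of $\fc S^\infty$ lies in $R^\infty$, so $S^\infty/R^\infty=Z'/Z$. Let $\bar u$ be the class of $u$ in the $Z$-module
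$$T=\frac{(S^\infty)^n}{(R^\infty)^n+\Syz(S^\infty)}=\frac{(Z')^n}{Z^n+\text{image of }\Syz(S^\infty)}.$$
For $\lambda\in R^\infty$ we have $\lambda h\in IR^\infty$ if and only if $\lambda\bar u=0$. If $\dim Z=0$, then $Z=k$ and $\theta(h)=0$. So let $\dim Z=1$.

Call a module over $Z$ or $\Omega$ {\em negligible} if the maximal ideal kills it. These maximal ideals are idempotent, so negligible modules are closed under extensions. Let $Z_i\simeq k[[z]]^\infty$ be the perfections of the normalized components of $\Spec R/\fc$. Let $\phi_i:Z\to Z_i\subset\Omega$ be the resulting maps. The injection $Z\to\prod Z_i$ has negligible cokernel, and $\Omega$ is faithfully flat over $Z_i$. Hence $T\to\prod_iT\otimes_{\phi_i}\Omega$ has negligible kernel. This kernel is killed by $J^{\langle\epsilon\rangle}$ for all $\epsilon>0$. Therefore
$$\theta(h)=\max\{\alpha_i/v(\phi_i(J))\mid \phi_i(J)\neq0\},$$
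where $\alpha_i$ is the infimum of $v$ on the annihilator of $\bar u\otimes1\in T\otimes_{\phi_i}\Omega$, and an empty maximum is $0$. We fix $i$ with $\phi_i(J)\neq0$ and show $\alpha_i\in\Q$.

Let $\psi$ run over the finitely many extensions of $\phi_i$ to $Z'$. These are branches as in (2). We claim that $Z'\otimes_{\phi_i}\Omega\to\prod_\psi\Omega$ has negligible kernel and cokernel. We may replace $Z'$ by the product of the perfections $Z''$ of the normalized one dimensional components of $\Spec S/\fc$.

If $Z''$ does not lie over $Z_i$, then $Z''\otimes\Omega$ is killed by two distinct minimal primes of $Z$. Their sum is the maximal ideal, as $Z$ is perfect. If $Z''$ lies over $Z_i$, then the extension of fraction fields is finite and separable. So $Z''\otimes\Omega$ injects into the corresponding factors of $\prod_\psi\Omega$. For a basis $b_\nu\in Z''$ of this field extension we have $\delta=\det(\psi(b_\nu))\neq0$. The cokernel is killed by $\det(\psi(b_\nu^{1/q}))=\delta^{1/q}$ for all $q$. This proves the claim.

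The image of $\Syz(S^\infty)$ in $(Z')^n$ is a $Z'$-module. So the claim and (2) give a map with negligible kernel
$$T\otimes_{\phi_i}\Omega\longto \Big(\prod_\psi\Omega^n\Big)\Big/\Big(\Omega^n+\prod_\psi L'_\psi\Big),$$
where the $L'_\psi$ are finitely generated. The target is finitely presented over a valuation ring, so the annihilator of each of its elements is principal. Hence $\alpha_i\in\Q\cup\{\infty\}$. It is finite because $\theta(h)$ is finite.
\end{proof}

\section{Frobenius pull backs of the syzygy bundle}

\begin{notations}
From now until the end of Section~4, $(S,\m)$ is a complete normal local domain of dimension two with algebraically closed residue field $k$, and $I=(g_1,\ldots,g_n)\neq0$. The punctured spectrum $U$ is regular of dimension one. On it we have the exact sequence of vector bundles
\begin{equation}\label{syz}
0\longto V\longto\sO_U^n\longto I\sO_U\longto0.
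\end{equation}
The reflexive module $H^0(U,F^{e*}V)$ is the module of syzygies of $g_1^q,\ldots,g_n^q$.
\end{notations}

We use the following case of Yoshino's version of Maranda's theorem (\cite[Chapter~6]{Y}; see also \cite[Chapter~15]{LW}).

\begin{thm}\label{det}
Let $(B,\m)$ be a two dimensional complete normal local domain of characteristic $p$ with perfect residue field. There is an integer $N$ such that any two finitely generated reflexive $B$-modules which are isomorphic modulo $\m^N$ are isomorphic.
\end{thm}

\begin{propose}\label{etale}
If $k=\overline{\F}_p$, then some $F^{e*}V$ becomes trivial on a connected finite \'etale cover of $U$.
\end{propose}

\begin{proof}
Since $S$ is an isolated singularity, it is the completion of a local ring of a $k$-variety (\cite[Theorem~3.8]{Ar}). The module $H^0(U,V)$ is locally free on $U$, so it comes from the henselization of that ring (\cite[Th\'eor\`eme~3]{El}). It therefore comes from an \'etale neighbourhood. This neighbourhood, its marked point and the module are defined over a finite field. Thus $V$ is the pull back of a bundle $V_0$ on the punctured spectrum $U_0$ of a two dimensional complete normal local domain $S_0$ with finite residue field.

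The modules $H^0(U_0,F^{e*}V_0)$ are maximal Cohen--Macaulay of rank $n-1$. So they need at most $(n-1)e(S_0)$ generators, where $e(S_0)$ is the multiplicity. The ring $S_0/\m^N$ is finite. By Theorem~\ref{det} these modules lie in finitely many isomorphism classes. Hence $F^{a*}(F^{e*}V)\simeq F^{e*}V$ for some $e$ and some $a>0$. A bundle isomorphic to one of its Frobenius pull backs is trivialized by a finite \'etale cover, obtained from Lang's isogeny (\cite[Satz~1.4]{LS}).
\end{proof}

\begin{propose}\label{graded}
Let $S$ be the completion of $S_\bullet=\bigoplus_{m\geq0}H^0(X,\sO_X(m))$, where $X$ is a nonsingular projective curve and $\sO_X(1)$ is ample and globally generated. Then, for $e\gg0$, the bundle $F^{e*}V$ is the pull back of a direct sum of strongly semistable bundles on $X$.
\end{propose}

\begin{proof}
Choose a Noether normalization $A=k[x_1,x_2]\subseteq S_\bullet$ with $\deg x_i=1$. Choose a homogeneous $A$-basis $s_1=1,\ldots,s_d$ of $S_\bullet$, and write $s_is_j=\sum_\nu c_{ij}^\nu s_\nu$.

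The ring $S$ is $\Z/q$-graded, and every $g_i^q$ has degree $0$ in this grading. So $M=H^0(U,F^{e*}V)$ is a $\Z/q$-graded module. It is free over $\hat A$ of rank $\rho=d(n-1)$. It has a basis of homogeneous elements, say of degrees $\beta_1,\ldots,\beta_\rho\in\Z/q$. Let $B_i$ be the matrix of $s_i$ in this basis. Every term of its $(a,b)$ entry has degree congruent to $\deg s_i+\beta_b-\beta_a$ modulo $q$. Hence at most $d\rho^2$ integers below $q$ occur as degrees of terms of the $B_i$.

Fix $N_0$ larger than all $\deg c_{ij}^\nu$ and than the integer $N$ of Theorem~\ref{det}. Let $q>\rho\,3^{d\rho^2+1}N_0$. There is $N_1=3^jN_0$, with $0\leq j\leq d\rho^2$, such that no term has degree in $[N_1,3N_1)$. Let $B_i'$ be the part of $B_i$ of degree $<N_1$. The entries of $B_i'B_j'-\sum c_{ij}^\nu B_\nu'$ have degree $<2N_1$ and order $\geq3N_1$, so they vanish. Thus the $B_i'$ make $M'=A^\rho$ a reflexive $S_\bullet$-module. By Theorem~\ref{det} its completion is isomorphic to $M$.

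Each nonzero entry of $B_i'$ is a form, say of degree $d_{iab}$. To grade $M'$ we need integers $\tilde\beta_a$ with $\tilde\beta_b-\tilde\beta_a=d_{iab}-\deg s_i$ for all these entries. View the entries as edges of a graph on $\{1,\ldots,\rho\}$. The system is solvable if the signed sum of the right hand sides along every simple cycle is zero. Such a sum is divisible by $q$ and has absolute value at most $\rho N_1<q$. So it is zero.

Hence $F^{e*}V$ comes from a bundle on $X$. By \cite[Theorem~2.7]{L}, a further Frobenius pull back has strongly semistable HN quotients. After pulling back again, the gaps between their slopes exceed $\deg\omega_X$. The HN filtration then splits by Serre duality.
\end{proof}

\section{Rationality of $c^I(J)$}

For each theorem we verify the two conditions of Proposition~\ref{norm} for a two dimensional factor $S$ of the normalization with $JS\neq0$. We write $I,J$ for $IS,JS$. By (\ref{scale}) we may replace the $g_i$ by their $q$-th powers, that is, $V$ by $F^{e*}V$.

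\subsection{The graded case}

Let $W$ be a strongly semistable bundle on a nonsingular projective curve $X$, and let $\eta\in H^1(X,W)$. Let $\Delta$ be a divisor with coefficients in $\D$. We say that $\eta$ {\em dies at} $\Delta$ if $F^{e*}\eta$ maps to zero in $H^1(X,(F^{e*}W)(q\Delta))$ for $e\gg0$. It then dies at every larger divisor. By Serre duality it dies whenever $\deg\Delta>-\mu(W)$.

\begin{lemma}\label{crit}
Suppose that $\eta$ dies at $\Delta$ and $\deg\Delta<-\mu(W)$. Then there is a {\em critical divisor} $\kappa(\Delta)\leq\Delta$, with coefficients in $\D$, at which $\eta$ dies. It satisfies $\kappa(\Delta')=\kappa(\Delta)$ whenever $\Delta'\geq\Delta$ and $\deg\Delta'<-\mu(W)$.
\end{lemma}

\begin{proof}
We have $H^0(X,(F^{e*}W)(q\Delta))=0$. So, for $e\gg0$, the class $F^{e*}\eta$ is the coboundary of a unique section of $(F^{e*}W)(q\Delta)/F^{e*}W$. Let $q\,\kappa(\Delta)$ be the polar divisor of this section. By uniqueness the section does not change when $\Delta$ is replaced by $\Delta'$, and the section for $e+1$ is its Frobenius pull back.
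\end{proof}

\begin{proof}[Proof of Theorem A]
Write $R$ as a quotient of a polynomial ring in variables $X_i$ of degrees $w_i$. The substitution $X_i=Y_i^{w_i}$ gives a faithfully flat extension which is standard graded. So we may assume that $R$ is standard graded and reduced, over an algebraically closed field. Normalization commutes with completion. Hence the conductor is graded and $S$ is as in Proposition~\ref{graded}. We may assume that $V$ is the pull back of $\bigoplus W_i$, with each $W_i$ strongly semistable, and that the $f_j$ are nonzero forms in $S_\bullet$.

\vspace{5pt}
\noindent(1)\quad Since $J\subseteq\sqrt I$, the sheaf $I\sO_U$ is the pull back of $\sO_X(-D)$ for an effective divisor $D$ on $X$. The class of (\ref{syz}) lies in $\bigoplus_{i,m}H^1(X,W_i(D)(m))$. Denote its finitely many nonzero components by $\eta_\nu\in H^1(X,E_\nu)$, and put $\delta_\nu=-\mu(E_\nu)$.

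A form $h$ lies in $I^{[q]}$ if and only if $\dv h\geq qD$ and its coboundary $\sum_\nu h\,F^{e*}\eta_\nu$ is zero. The terms of this sum lie in distinct direct summands. For $a\in\R_{\geq0}^l$ put $\Delta(a)=\sum a_j\dv f_j-D$. Then, for $a\in\D^l$,
\begin{equation}\label{member}
f^a\in IS^\infty\iff\Delta(a)\geq0\text{ and every $\eta_\nu$ dies at }\Delta(a).
\end{equation}

Let $c=c^I(J)$, and consider the convex sets
$$K_\nu=\{a\in\R^l_{\geq0}\mid |a|>c,\ \deg\Delta(a)<\delta_\nu\}.$$
By (\ref{member}), the critical divisor of $\eta_\nu$ is defined at $\Delta(a)$ for every $a\in K_\nu\cap\D^l$. We claim that it does not depend on $a$. Divide the segment between two such points into $p^N$ equal parts. For $N\gg0$ the componentwise maximum of any two consecutive division points lies in $K_\nu$. By Lemma~\ref{crit} consecutive points have the same critical divisor, which proves the claim. Call this divisor $\kappa_\nu$.

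Call $a\in\R^l_{\geq0}$ {\em good} if $\Delta(a)\geq0$ and, for every $\nu$,
$$\deg\Delta(a)>\delta_\nu,\qquad\text{or}\qquad K_\nu\neq\emptyset\ \text{ and }\ \Delta(a)\geq\kappa_\nu.$$
If $a\in\D^l$ is good, then $f^a\in IS^\infty$ by (\ref{member}). Conversely, every $a$ with $|a|>c$ is good. To see this, choose $a'\in\D^l$ with $a'\leq a$ and $c<|a'|<|a|$. Then $\Delta(a)\geq\Delta(a')\geq0$. Either $\deg\Delta(a)>\deg\Delta(a')\geq\delta_\nu$, or $a'\in K_\nu$ and $\Delta(a)\geq\kappa_\nu$. By Lemma~\ref{perf},
\begin{equation}\label{lp}
c=\sup\{|a|\mid a\in\R^l_{\geq0}\text{ is not good}\}.
\end{equation}
This set of vectors is a finite union of sets defined by finitely many linear inequalities with rational coefficients. Hence $c\in\Q$.

\vspace{5pt}
\noindent(2)\quad Let $\psi$ be a branch killing the conductor. Its kernel corresponds to a point $P\in X$. Choose a linear form $x$ with $x(P)\neq0$, and frames $(e_{ij})_j$ of the $W_i$ at $P$. They give vectors $\psi(e_{ij})\in{\rm Frac}(\Omega)^n$. The syzygies of $g_1^q,\ldots,g_n^q$ are generated by the spaces $H^0(X,(F^{e*}W_i)(m))$. Hence $L_\psi$ is spanned by the vectors
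$$\psi(x)^{m/q}\sum_j c_j^{1/q}\psi(e_{ij}),$$
where $(c_j)$ is the value at $P$ of a section in one of these spaces.

Let $d=\deg\sO_X(1)$. There are no nonzero sections if $q\mu(W_i)+md<0$. Every value $(c_j)$ occurs if $q\mu(W_i)+md>\deg\omega_X+1$. Thus $L_\psi$ is rational, with $L'$ spanned by the vectors $\psi(x)^{-\mu(W_i)/d}\psi(e_{ij})$.
\end{proof}

\subsection{Residue fields algebraic over $\F_p$}

\begin{lemma}\label{fpd}
If $I\subset S$ has finite projective dimension, then $c^I(J)\in\Q$.
\end{lemma}

\begin{proof}
Let $\omega$ be the canonical module, and let $\Tr^e:F^e_*\omega\to\omega$ be the Frobenius trace. Let $G_\bullet$ be a finite free resolution of $S/I$. Since $\omega$ is maximal Cohen--Macaulay, $G_\bullet\otimes\omega$ resolves $\omega/I\omega$. We have ${\rm Ext}^i(F^e_*\omega,\omega)=0$ for $i>0$, and $\Hom(F^e_*\omega,\omega)=F^e_*S\cdot\Tr^e$. Applying $\Hom(F^e_*\omega,-)$ to the resolution gives $F^e_*(S/I^{[q]})\simeq\Hom(F^e_*\omega,\omega/I\omega)$. In other words,
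\begin{equation}\label{trace}
h\in I^{[q]}\iff\Tr^e(F^e_*h\omega)\subseteq I\omega.
\end{equation}

The test module $\tau(\omega,J^t)$ is the stable value of the increasing sequence $\Tr^e(F^e_*J^{\lceil tq\rceil}\tau(\omega))$. Since $U$ is regular, $J^N\omega\subseteq\tau(\omega)\subseteq\omega$ for some $N$. So (\ref{trace}) gives
$$c^I(J)=\inf\{t\geq0\mid\tau(\omega,J^t)\subseteq I\omega\}.$$
This is $0$ or a jumping number of $\tau(\omega,J^t)=\tau(S,-K_S,J^t)$. By \cite[Theorem~B]{ST}, the jumping numbers of $\tau(S,\Delta,J^t)$ are rational whenever $S$ is an $F$-finite normal domain and $K_S+\Delta$ is $\Q$-Cartier.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $k=\overline{\F}_p$. By Proposition~\ref{etale} we may assume that $V$ is trivial on a connected finite \'etale cover of $U$. Let $S'$ be the normalization of $S$ in this cover, and let ${\rm tr}:S'\to S$ be the trace. Then $\Syz(S')$ is free, and it generates $\Syz(S'^\infty)$.

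\vspace{5pt}
\noindent(1)\quad The trace is surjective on $U$, so $\m^N\subseteq{\rm tr}(S')$ for some $N$. Hence $J^N(I^{[q]}S'\cap S)\subseteq I^{[q]}$ for all $q$. So $c^I(J)=c^{IS'}(JS')$, which is rational by Lemma~\ref{fpd}.

\vspace{5pt}
\noindent(2)\quad Let $\psi$ be a branch of $S$, and extend it to $S'$. Since $S'$ is \'etale over $\ker\psi$, there are $c\in S\setminus\ker\psi$ and $b_j,b_j'\in S'$ with $cw=\sum_jb_j{\rm tr}(b'_jw)$ for all $w\in S'$. The trace and this identity extend to the perfections, where the trace commutes with Frobenius. Therefore
$$c^{1/q}w=\sum_jb_j^{1/q}\,{\rm tr}\big((b_j')^{1/q}w\big)\qquad\text{for all }w\in S'^\infty.$$
Applying this to the entries of a syzygy gives $c^{1/q}\Syz(S'^\infty)\subseteq S'^\infty\Syz(S^\infty)$ for all $q$. Thus $L_\psi$ is rational, with $L'$ spanned by $\psi(\Syz(S'))$.
\end{proof}

\section{Transcendental $F$-thresholds}

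This section has its own notation. The field $k$ is algebraically closed and $t\in k$ is transcendental over $\F_p$. For $n\geq1$,
\begin{equation}\label{lech}
(1+t)^n-1=t^n\iff n\in\{1,p,p^2,\ldots\}.
\end{equation}
By Mahler \cite{Mah}, $\sum_{j\geq0}z^{p^j}$ is transcendental for every rational $z$ with $0<z<1$.

\subsection{Bundles with explicit Frobenius pull backs}

\begin{notations}
Let $A=k[x,y]_{(x,y)}$, with maximal ideal $\n$, and put $L_z=y-zx$. For a matrix $P$, let $P^{(q)}$ be the matrix of $q$-th powers of its entries. We represent $s\in k$ and $\infty$ in $\mathbb P^1(k)$ by the rows $(s,1)$ and $(1,0)$.

Let $\Gamma$ be a finite set of polynomials of the form $L_z$ or $L_z+x^2$, with $z\in\overline{\F}_p$. We call $z$ the {\em direction} of the polynomial. For $h\in\Gamma$ let $v_h$ be the valuation of $A/(h)$. We add a symbol $*$, whose direction $z_0\in\overline{\F}_p$ does not occur in $\Gamma$. Let $v_*$ be the monomial valuation with $v_*(x)=1$ and $v_*(L_{z_0})=2$. The valuation of a row is the least valuation of its entries. A {\em labelling} is a map $\Gamma\cup\{*\}\to\mathbb P^1(k)$.
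\end{notations}

\begin{defn}\label{move}
A {\em move} for a labelling is a pair $(g,g')$ of nonconstant monomials in the elements of $\Gamma$, such that all factors of $g$ have one label $\alpha$ and all factors of $g'$ have one label $\beta\neq\alpha$. It replaces the label $a\alpha+b\beta$ of each $h\in\Gamma\cup\{*\}$ by the leading coefficient of $ag\alpha+bg'\beta$ for $v_h$.

Explicitly, the labels $\alpha$ and $\beta$ are unchanged. If $ab\neq0$, the new label is
$$\begin{cases}
\alpha&\text{if }v_h(g)<v_h(g'),\\
\beta&\text{if }v_h(g)>v_h(g'),\\
\zeta a\alpha+b\beta&\text{if $v_h(g)=v_h(g')$ and $g/g'$ has residue $\zeta\in\overline{\F}_p$ at $v_h$}.
\end{cases}$$
The {\em cost} of the move is $v_*(ag\alpha+bg'\beta)$, where $a\alpha+b\beta$ is the label of $*$.
\end{defn}

Fix a labelling $\lambda_0$ and a sequence $(g_e,g_e')_{e\geq1}$ of period $T$. Assume that $(g_e,g_e')$ is a move for $\lambda_{e-1}$, and let $\lambda_e$ be the resulting labelling. Let $\alpha_e,\beta_e$ be the two labels of this move and $\kappa_e$ its cost. Put $\varphi=\lambda_0(*)$, and assume $\varphi\neq\lambda_0(h)$ for all $h\in\Gamma$.

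Choose an integer $B$ larger than all exponents in the moves and all finite values $v_h(g_e)$ and $v_h(g_e')$, including those for $h=*$. Choose $C$ with $\n^C\subseteq(h^B,\prod_{h'\neq h}h'^B)$ for all $h\in\Gamma$. Now {\em fix} a power $q\geq B+C+5$ of $p$ such that all the residues $\zeta$ lie in $\F_q$. Define $2\times2$ matrices $G_e$ by
$$\alpha_e^{(q^e)}G_e=g_e\,\alpha_e^{(q^e)},\qquad\beta_e^{(q^e)}G_e=g_e'\,\beta_e^{(q^e)}.$$
For $h\in\Gamma$ put $n_e(h)=\sum_{i=1}^eq^{e-i}\,{\rm ord}_h(g_ig_i')$.

\begin{lemma}\label{matrices}
There are matrices $E_e\equiv1\pmod{\n^B}$ such that $P_0=1$ and $P_e=P_{e-1}^{(q)}E_eG_e$ satisfy the following.
\begin{enumerate}
\item $h^{n_e(h)}$ divides $\lambda_0(h)^{(q^e)}P_e$ for all $h\in\Gamma$, and $\det P_e$ is a unit times $\prod_hh^{n_e(h)}$.
\item $v_*(\varphi^{(q^e)}P_e)=\sum_{i=1}^e\kappa_iq^{e-i}$.
\end{enumerate}
If $\Gamma$ consists of linear forms and $\deg g_e=\deg g_e'$ for all $e$, we can take $E_e=1$.
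\end{lemma}

\begin{proof}
Since the residues lie in $\F_q$, the rule of Definition~\ref{move} commutes with raising all labels to the power $q^e$.

\vspace{5pt}
\noindent(1)\quad The determinant is as stated because $\det G_e=g_eg_e'$. We show by induction that
$$\lambda_0(h)^{(q^e)}P_e=h^{n_e(h)}r_e,\quad r_e\equiv u_er_e'\ ({\rm mod}\ h),\quad r_e'\equiv\lambda_e(h)^{(q^e)}\ ({\rm mod}\ \n),$$
for some $u_e\in A$ and rows $r_e,r_e'$ over $A$, all depending on $h$.

Assume this for $e-1$, and put $\rho=\lambda_{e-1}(h)^{(q^e)}$. Then $(r_{e-1}')^{(q)}\equiv\rho\pmod{\n^q}$. So $(r_{e-1}')^{(q)}E^h=\rho$ for some matrix $E^h\equiv1\pmod{\n^q}$. Modulo $h^B$, the matrix $E^h-1$ is congruent to one with entries in $\n^{q-C}\prod_{h'\neq h}h'^B$. Let $E_e-1$ be the sum of these matrices over $h\in\Gamma$. Then $E_e\equiv1\pmod{\n^B}$ and
$$r_{e-1}^{(q)}E_eG_e\equiv u_{e-1}^q\,\rho\,G_e\pmod{h^B}.$$
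If $h$ divides $g_eg_e'$, then $\rho G_e$ is $g_e\rho$ or $g_e'\rho$, according as $h$ divides $g_e$ or $g'_e$. We divide by this power of $h$, whose exponent is less than $B$. Otherwise $\rho G_e$ has leading coefficient $\lambda_e(h)^{(q^e)}$ for $v_h$, up to a scalar. In both cases we get the assertion for $e$.

In the linear case $g_e$ and $g_e'$ are linearly dependent over $k$ modulo each $h$. So every $r_e'$ can be taken constant, and $E_e=1$.

\vspace{5pt}
\noindent(2)\quad We show by induction that $\varphi^{(q^e)}P_e=u_e(\lambda_e(*)^{(q^e)}+w_e)$, where $u_e$ is a scalar with the stated valuation and $v_*(w_e)\geq1$. The assertion for $e-1$ gives
$$\varphi^{(q^e)}P_e=u_{e-1}^q\big(\lambda_{e-1}(*)^{(q^e)}G_e+w\big),\qquad v_*(w)\geq B>\kappa_e.$$
The first term in the bracket has valuation $\kappa_e$ and the required leading coefficient.
\end{proof}

Put $Q=q^T$ and $M=Q-1$, and let $\Phi$ be the $Q$-th power Frobenius map. Let $\Gamma^+$ consist of $\Gamma$ and finitely many further linear forms, no two elements being proportional. Put
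\begin{equation}\label{cover}
S=A[u_h\mid h\in\Gamma^+]/(u_h^M-h\mid h\in\Gamma^+).
\end{equation}
This is a local complete intersection. It is free over $A$ on the monomials in the $u_h$ with exponents $<M$. At a height one prime of $A$ at most one $h$ is a nonunit, and that $h$ is a uniformizer. As $p\nmid M$, the punctured spectrum $U$ of $S$ is regular. So $S$ is a normal domain.

Put $m_h=n_T(h)$ and $u=\prod_{h\in\Gamma}u_h^{m_h}$. Viewing elements of $S^2$ as columns, let
$$\Lambda_n=\{w\in S^2\mid u_h^{m_hQ^n}\text{ divides }\lambda_0(h)^{(Q^n)}w\text{ for all }h\in\Gamma\}.$$
Let $K_n$ be the ideal $\varphi^{(Q^n)}\Lambda_n$, and let $\Lambda$ be the vector bundle on $U$ defined by $\Lambda_0$. A local basis at each point of $U$ shows that $\Lambda_n=H^0(U,\Phi^{n*}\Lambda)$.

\begin{lemma}\label{bundle}
\begin{enumerate}
\item $uP_{Tn}S^2\subseteq\Lambda_n\subseteq P_{Tn}S^2$.
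\item The row $\varphi$ gives an exact sequence $0\to\sO_U\to\Lambda\to\sO_U\to0$, whose first map is given by $u$ times a constant column. If $\xi\in H^1(U,\sO_U)=H^2_\m(S)$ is its class, then $K_n=\Ann(\Phi^{n*}\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $m_hQ^n=Mn_{Tn}(h)+m_h$. So Lemma~\ref{matrices}(1) gives the first inclusion. Consider the module of all $w$ such that $h^{n_{Tn}(h)}$ divides $\lambda_0(h)^{(Q^n)}w$ for all $h$. It contains both $\Lambda_n$ and $P_{Tn}S^2$. By the formula for $\det P_{Tn}$, it has the same colength as $P_{Tn}S^2$ at each height one prime. Hence it equals this free module.

(2) Near a point of $U$ at most one $h$ imposes a condition, and $\varphi$ and $\lambda_0(h)$ are linearly independent. This gives the sequence. The last assertion follows from the cohomology sequence of its pull back.
\end{proof}

\subsection{Moves which compute $t^n$ and $(1+t)^n$}

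Let $\F\subset k$ be a finite field with at least ten elements, and let $\F(j)$ be its extension of degree $j$. Choose distinct $a_1,\ldots,a_{10}\in\F$ and
$$z_1\in\F(2)\setminus\F,\qquad z_2\in\F(3)\setminus\F,\qquad z_0\in\F(5)\setminus\F.$$
Put $Z=\{a_1,\ldots,a_{10},z_1,z_2\}$. In both examples the linear forms in $\Gamma$ are the $L_z$ with $z\in Z$. We give $L_{a_9}$ the label $\infty$ and $L_{a_{10}}$ the label $1/t$.

For $z,z'\in Z$, let $[z,z';j]$ denote the pair $(L_z^N,L_{z'}^N)$ with $N=|\F(j)|-1$. Its residue in a direction $w\neq z,z'$ is $((w-z)/(w-z'))^N$. If $z,z'\in\F(j)$, this equals $1$ exactly when $w\in\F(j)$. In particular, a move $[z,z';30]$ changes neither the labels of the linear forms nor the label of $*$.

\begin{lemma}\label{gates}
Let $\sigma_1,\sigma_2$ be maps of the form $s\mapsto as+b$ with $a$ transcendental over $\F_p$. We can give $L_{a_1},\ldots,L_{a_8}$ labels different from $\infty$ such that the four moves
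\begin{equation}\label{four}
[a_1,a_2;15],\quad[a_3,a_4;15],\quad[a_5,a_6;10],\quad[a_7,a_8;10]
\end{equation}
together apply $\sigma_i$ to the label of $L_{z_i}$, for $i=1,2$. They fix the labels of the other linear forms and of $*$.
\end{lemma}

\begin{proof}
The first two moves have residues $\zeta,\zeta'\neq1$ in the direction $z_1$, and all their other residues are $1$. They act on the label of $L_{z_1}$ by matrices with eigenvalues $(\zeta,1)$ and $(\zeta',1)$. The eigenvectors are the labels of $L_{a_1},\ldots,L_{a_4}$, which we are free to choose. The product
$$\begin{pmatrix}\zeta&0\\c&1\end{pmatrix}\begin{pmatrix}\zeta'&1\\0&1\end{pmatrix}$$
is not scalar, has determinant $\zeta\zeta'$, and has trace $\zeta\zeta'+c+1$. For a suitable $c\in k$ it is therefore conjugate to a matrix representing $\sigma_1$. Conjugating the two factors gives the labels.

If one factor fixed $\infty$, then both would, since $\sigma_1$ does. The multiplier $a$ would then be $\zeta^{\pm1}\zeta'^{\pm1}$, which is algebraic. So the four labels are different from $\infty$. The last two moves are treated in the same way.
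\end{proof}

\subsection{The graded example}

The next lemma turns a cohomology class into an ideal.

\begin{lemma}\label{ideal}
Let $R$ be a two dimensional standard graded normal domain over $k$, and let $X=\Proj R$. Let $0\neq x\in R_M$ with $M\geq1$. Let $W$ be a vector bundle on $X$ and $\eta_0\in H^1(X,W)$. For $D\gg0$ there are $\eta\in H^1(X,W(-DM))$ and a graded $\m$-primary ideal $I$ such that
\begin{enumerate}
\item $x^D\eta=\eta_0$, and
\item for $e\gg0$ the ideals $I^{[p^e]}$ and $\Ann_R(F^{e*}\eta)$ agree in all degrees $\geq DMp^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_j=H^0(X,W^\vee\otimes\omega_X(j))$, which is dual to $H^1(X,W(-j))$. Choose $P\in X$ with $x(P)\neq0$. Let $c$ exceed the order at $P$ of every nonzero element of $H_0$ and $H_3$. For $D\gg0$ there are $w_i\in R_{DM-3}$, for $1\leq i\leq\dim H_3$, of order exactly $ic$ at $P$. Comparing orders shows that the sum $x^DH_0+\sum_iw_iH_3\subseteq H_{DM}$ is direct. So we can choose a functional $\eta$ on $H_{DM}$ such that $x^D\eta=\eta_0$ and the $w_i\eta$ form a basis of $H^1(X,W(-3))$.

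Let $0\to W(-DM)\to W'\to\sO_X\to0$ be the extension with class $\eta$, and put $a=DM-2$. The map $R_{a-1}\to H^1(X,W(-3))$ is surjective, and $H^1(X,\sO_X(a-1))=0$ for $D\gg0$. Hence $H^1(X,W'(a-1))=0$, that is, $W'$ is $a$-regular. So it has a presentation
$$\sO_X(-a-1)^{n_1}\longto\sO_X(-a)^{n_0}\longto W'\longto0.$$
Let $I$ be generated by the forms which define the surjection $\sO_X(-a)^{n_0}\to W'\to\sO_X$. Let $e\gg0$ and $m\geq(a+2)p^e$. Then $H^1(X,\sO_X(m-(a+1)p^e))=0$, so $R_{m-ap^e}^{n_0}\to H^0(X,(F^{e*}W')(m))$ is surjective. The images of these two spaces in $R_m$ are $(I^{[p^e]})_m$ and $\Ann_R(F^{e*}\eta)_m$.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Let $\Gamma=\{L_z\mid z\in Z\}$. Take $\sigma_1(s)=ts$ and $\sigma_2(s)=(1+t)s+t$, and give $L_{z_1}$ and $L_{z_2}$ the initial labels $1$ and $0$. A period consists of the moves (\ref{four}), followed by $[a_9,z_1;30]$ and $[a_{10},z_2;30]$. So $T=6$ and $E_e=1$. In the $n$-th period the last two moves have the labels
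$$(\alpha_{6n-1},\beta_{6n-1})=(\infty,\ t^n),\qquad(\alpha_{6n},\beta_{6n})=(1/t,\ (1+t)^n-1).$$
Put $N_j=\deg g_j$ and $f=x+y^2$.

\vspace{5pt}
\noindent{\em Step 1: auxiliary forms.}\quad Put $\epsilon_1=x^{q-3}y^{q-1}$ and $\epsilon_2=x^{q-1}y^{q-3}$. In the Gorenstein algebra $H=k[x,y]/(x^q,y^q)$ we have
\begin{equation}\label{socle}
f^2\epsilon_1=f\epsilon_2=(xy)^{q-1},\qquad f^2\epsilon_2=0.
\end{equation}
The map $H_2^2\to H_{N_j+2}$ given by $(g_j,g_j')$ is injective, since these forms are coprime and $3\leq N_j<q-2$. Its dual $H_{2q-4-N_j}\to H_{2q-4}^2$ is therefore surjective. So there are forms $\mu_j$ of degree $2q-4-N_j$ such that, in $H$,
$$(\mu_jg_j,\ \mu_jg_j')=\begin{cases}(\epsilon_1,\epsilon_1)&\text{for }1\leq j\leq4,\\ (0,\epsilon_1)&\text{for }j=5,\\ (\epsilon_1,\epsilon_2)&\text{for }j=6.\end{cases}$$
We have $\deg\mu_j\geq q+1$. So the forms of this degree in $(x^q,y^q)$ realize all first order jets at every point of $\mathbb P^1$. After adding general such forms, we may assume that $\mu_1\cdots\mu_6\prod_{z\in Z}L_z$ is squarefree. Extend $(\mu_j)$ with period $6$, and put $\pi_e=\prod_{i=1}^e\mu_i^{q^{e-i}}$.

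\vspace{5pt}
\noindent{\em Step 2: the digits.}\quad Let $d_e=1$ if $e=6p^j$ for some $j\geq0$, and $d_e=2$ otherwise. Put $r_e=\sum_{i=1}^ed_iq^{e-i}$. We claim that there are nonzero constant rows $\varphi_e$, none representing $\infty$, such that
\begin{equation}\label{digits}
f^{r_e}\pi_e\,\varphi^{(q^e)}P_e\equiv(xy)^{q^e-1}\varphi_e^{(q^e)}\pmod{(x^{q^e},y^{q^e})}.
\end{equation}
Take $\varphi_0=\varphi$. Raise the congruence for $e-1$ to the $q$-th power and multiply by $f^{d_e}\mu_eG_e$. Writing $\varphi_{e-1}=a\alpha_e+b\beta_e$, we see that it suffices to have, in $H^2$,
$$f^{d_e}\mu_eg_e\,(a\alpha_e)^{(q^e)}+f^{d_e}\mu_eg_e'\,(b\beta_e)^{(q^e)}=(xy)^{q-1}\varphi_e^{(q^e)}.$$
We check this in the $n$-th period, using (\ref{socle}).
\begin{itemize}
\item In the first four moves it holds with $\varphi_e=\varphi_{e-1}$.
\item In the fifth move $b\neq0$, as $\alpha_e=\infty$. It holds with $\varphi_e=b\beta_e$, which represents $t^n$.
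\item In the sixth move, by (\ref{lech}), $a=0$ exactly when $n$ is a power of $p$. In that case $d_e=1$ and we take $\varphi_e=b\beta_e$. Otherwise $d_e=2$ and we take $\varphi_e=a\alpha_e$.
\end{itemize}
This proves (\ref{digits}). Its right hand side is nonzero and is killed by $f$. So $r_e$ is the largest $r$ with $f^r\pi_e\varphi^{(q^e)}P_e\not\equiv0$.

\vspace{5pt}
\noindent{\em Step 3: a cohomology class.}\quad Write each $\mu_j$ as a product of linear forms, and adjoin these to $\Gamma$ to get $\Gamma^+$. Define $R$ as in (\ref{cover}), with $k[x,y]$ in place of $A$. With $\deg u_h=1$ it is a standard graded normal complete intersection, in which $x$ and $y$ have degree $M$. We have $S=R_\m$, and $\Lambda$ comes from a bundle on $\Proj R$.

Put $b=\prod_{j=1}^6\prod_{h\mid\mu_j}u_h^{q^{6-j}}$. Then $b^{Q^n}=b\,\pi_{6n}$. All exponents in the monomial $bu$ are less than $M$, so $bu$ belongs to a basis of $S$ over $A$. Hence Lemma~\ref{bundle}(1) and Step~2 give
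$$f^rb^{Q^n}K_n\subseteq(x^{Q^n},y^{Q^n})S\iff r>r_{6n}.$$
Let $\theta=[b/xy]\in H^2_\m(S)$. The left hand side says that $K_n$ kills $f^r\Phi^{n*}\theta$. As $S$ is Gorenstein, Matlis duality and Lemma~\ref{bundle}(2) show that the submodule of $H^2_\m(S)$ killed by $K_n$ is $S\,\Phi^{n*}\xi$. This is the kernel of $H^1(U,\sO_U)\to H^1(U,\Phi^{n*}\Lambda)$. So the image $\eta_0\in H^1(U,\Lambda)$ of $\theta$ satisfies
\begin{equation}\label{class}
f^r\Phi^{n*}\eta_0=0\iff r>r_{6n}.
\end{equation}

\vspace{5pt}
\noindent{\em Step 4: the ideal.}\quad Put $\rho=\sum_{j=1}^6N_jq^{6-j}$. Then $\deg u=2\rho$ and $\deg b=(2q-4)M/(q-1)-\rho$. So $\eta_0$ is homogeneous, of degree
$$\deg u+\deg b-2M=\rho-\frac{2M}{q-1}>\rho-M.$$
The columns of $uP_{6n}$ have degree $\rho(Q^n+1)$ and span a submodule of full rank in $\Lambda_n$. Hence $H^1(U,\Phi^{n*}\Lambda)$ vanishes in degrees above $\rho Q^n$ plus a constant. So every class of degree $>\rho$ in $H^1(U,\Lambda)$ is killed by $\Phi^{n*}$ for $n\gg0$.

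Let $D$, $\eta$ and $I$ be given by Lemma~\ref{ideal} for $\eta_0$ and $x$. Then $f^D\eta-\eta_0$ is a sum of classes of degree $\geq\deg\eta_0+M>\rho$. So $f^{DQ^n}\Phi^{n*}\eta=\Phi^{n*}\eta_0$ for $n\gg0$. For $r\geq0$ all homogeneous components of $f^{DQ^n+r}$ have degree $\geq DMQ^n$. By Lemma~\ref{ideal} and (\ref{class}), for $n\gg0$ this element lies in $I^{[Q^n]}$ if and only if $r>r_{6n}$. Therefore
$$c^I(f)=D+\frac2{q-1}-\sum_{j\geq0}q^{-6p^j},$$
which is transcendental.
\end{proof}

\subsection{The threshold $c^\m(\m)$}

\begin{proof}[Proof of Theorem C(2)]
{\em Step 1: the moves.}\quad Put $Z'=Z\setminus\{a_9,z_1\}$, a set of ten elements. Let $\Gamma$ consist of the $L_z$ for $z\in Z$, and of $h_z=L_z+x^2$ for $z\in Z'$. Each $h_z$ has initial label $\infty$. Put $N=|\F(30)|-1$. Let $\mathcal B$ be the sequence of the ten moves $[z,a_9;30]$, for $z\in Z'$, followed by the {\em test move}
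$$(g,g')=\Big(L_{z_1}^{11N},\ \prod_{z\in Z'}h_z^N\Big).$$
A period consists of the moves (\ref{four}), then $\mathcal B$, then $[z_2,a_{10};6]$, then $\mathcal B$ again. So $T=27$.

The move $[z_2,a_{10};6]$ fixes the labels of all linear forms, and has a residue $\zeta\neq1$ at $*$. If $L_{z_2}$ has label $s$ and $*$ has label $\infty$, it gives $*$ the label
$$\chi(s)=\frac{\zeta s-1/t}{\zeta-1}.$$
Take $\sigma_1(s)=ts$ and $\sigma_2(s)=\chi^{-1}((1+t)\chi(s)+t)$. Give $L_{z_1}$ and $L_{z_2}$ the initial labels $1$ and $\chi^{-1}(0)$. Choose $\varphi$ different from $t$ and from all other initial labels.

We check inductively that all these pairs are moves.
\begin{itemize}
\item The labels of $h_z$ and $L_z$ remain distinct. A move made of linear forms other than $L_z$ acts on both by the same automorphism. A move made of $L_z$ and $L_{z'}$ gives $h_z$ the label of $L_{z'}$, since $v_{h_z}(L_z)=2>1=v_{h_z}(L_{z'})$.
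\item Consequently, after the first ten moves of $\mathcal B$ every $h_z$ has label $\infty$. So the test move is defined.
\item The test move changes no label on $\Gamma$. The elements $L_{z_1}$, $L_{a_9}$ and $h_z$ carry one of its two labels. Along $L_z$, for $z\in Z'$, both $g$ and $g'$ have valuation $11N$, and the residue is $1$.
\item Hence, after the moves (\ref{four}) of the $n$-th period, $L_{z_1}$ and $L_{z_2}$ have the labels $t^n$ and $\chi^{-1}((1+t)^n-1)$. Both are finite. The second differs from $1/t$, as $\chi(1/t)=1/t$.
\end{itemize}

The cost of a move made of linear forms does not depend on the labels. For the test move we have $v_*(g)=11N$ and $v_*(g')=10N$. In the $n$-th period it therefore costs $10N$ and gives $*$ the label $\infty$, unless $*$ has label $t^n$. In that case it costs $11N$ and the label stays.

At the start of the $n$-th period the label of $*$ is $\varphi$ if $n=1$, and is $\infty$ or $t^{n-1}$ otherwise. So the first test costs $10N$ and gives $*$ the label $\infty$. At the second test $*$ has label $(1+t)^n-1$. By (\ref{lech}),
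\begin{equation}\label{gamma}
\gamma:=\sum_{e\geq1}\kappa_eq^{-e}\ \in\ \Q+N\sum_{j\geq0}q^{-27p^j}.
\end{equation}
Thus $\gamma$ is transcendental. By Lemma~\ref{matrices}(2), the numbers $\gamma_n=v_*(\varphi^{(Q^n)}P_{Tn})$ satisfy $\gamma_n/Q^n\to\gamma$.

\vspace{5pt}
\noindent{\em Step 2: an ideal with three generators.}\quad Let $S$ be the ring (\ref{cover}) with $\Gamma^+=\Gamma$. Write $\xi=[w/(x^{2d}L_{z_0}^d)]$ with $w\in S$ and $4d>\gamma$. Put
$$w_1=x^{4d},\quad w_2=L_{z_0}^{2d},\quad w_3=x^{2d}L_{z_0}^dw,\qquad\fq=(w_1,w_2),\quad\fa=(w_1,w_2,w_3).$$
Since $w_3^2\in\fq^2$, we have $c^\fa(\fa)=c^\fa(\fq)$. Since $\xi=[w_3/w_1w_2]$, we have $K_n=(\fq^{[Q^n]}:\fa^{[Q^n]})$. As $S$ is Gorenstein, it follows that $\fa^{[Q^n]}=(\fq^{[Q^n]}:K_n)$. Hence, for $Q^n-1\leq r\leq2Q^n-1$,
\begin{equation}\label{link}
\fq^r\subseteq\fa^{[Q^n]}\iff K_n\subseteq(\fq^{[Q^n]}:\fq^r)=\fq^{2Q^n-1-r}.
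\end{equation}
The last equality holds in the polynomial ring $k[w_1,w_2]$, over which $S$ is flat.

Let $o_n$ be the largest integer with $K_n\subseteq\fq^{o_n}$. We have $v_*(w_1)=v_*(w_2)=4d$. Expanding in monomials in $x$ and $L_{z_0}$ shows that an element of $A$ of valuation $\geq4d(j+1)$ lies in $\fq^j$. So Lemma~\ref{bundle}(1) gives $o_n\geq\gamma_n/4d-2$. On extending $v_*$ to $S$, the same lemma gives $4d\,o_n\leq\gamma_n+v_*(u)$. Thus $o_n/Q^n\to\gamma/4d<1$. By (\ref{link}),
$$c^\fa(\fa)=2-\frac{\gamma}{4d}.$$

\vspace{5pt}
\noindent{\em Step 3: passing to the maximal ideal.}\quad Choose a power $q'>1$ of $p$ with $\m_S^{[q']}\subseteq\fa$. Starting from $S_0=S$, we construct normal local complete intersections
$$S_i=S_{i-1}[y_i]/(y_i^{q'}+b_iy_i-w_i-b_i'),\qquad i=1,2,3,$$
with $b_i,b_i'\in\m_{S_{i-1}}\fa$.

Take any $b_i\neq0$. Choose $b_i'$ so that $w_i+b_i'$ is not a $p$-th power in the residue field of any height one prime containing $b_i$. To do this we treat these finitely many primes one at a time, using elements of $\m_{S_{i-1}}\fa$ which lie in all the others. Modulo the given prime such elements form a nonzero ideal. This ideal contains an element which is not a $p$-th power, as the residue field is imperfect.

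The ring $S_i$ is local and is free over $S_{i-1}$. It is \'etale over $S_{i-1}[1/b_i]$, and its fibre over each of the above primes is a field. So it is regular in codimension one, and hence is a normal domain.

Put $R=S_3$, with maximal ideal $\m$. We have $y_i^{q'}\equiv w_i\pmod{\m\fa}$. So $\m^{[q']}=\fa R$ by Nakayama's lemma. By (\ref{scale}) and flatness, $c^\m(\m)=c^\fa(\fa)=2-\gamma/4d$. This is transcendental by (\ref{gamma}).
\end{proof}

\begin{proof}[Proof of Corollary D]
One implication is Theorem B. Suppose $k$ is not algebraic over $\F_p$. The example of Theorem C(2) over $\bar k$ descends to a local ring $(R_1,\m)$ with a coefficient field finite over $k$, and with the same threshold. The ring $R_1$ is finite over $R_2=k+\m$. So $R_2$ is a two dimensional Noetherian local ring with residue field $k$. Since $\m\cdot\m^{[p^e]}R_1\subseteq\m^{[p^e]}R_2\subseteq\m^{[p^e]}R_1$, the two rings have the same $c^\m(\m)$.
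\end{proof}

\section{$F$-thresholds and reduction mod $p$}

\begin{proof}[Proof of Theorem E]
Let $X=\Proj R$ have genus $g$. Choose homogeneous generators of $I$, of degrees $d_1,\ldots,d_n$, and nonzero homogeneous generators $f_1,\ldots,f_l$ of $J$. Let $\eta\in H^1(X,W)$, with $W=V(D)$, be the class of the syzygy sequence
$$0\longto V\longto\bigoplus_i\sO_X(-d_i)\longto\sO_X(-D)\longto0.$$
Put $\Delta(a)=\sum a_j\dv f_j-D$. Let $\Sigma$ be the reduced divisor of $f_1\cdots f_l$, and let $\mu_1>\mu_2>\cdots$ be the HN slopes of $W$. For $a\in\R_{\geq0}^l$ let $W_a$ be the quotient of $W$, given by its HN filtration, which carries the slopes $\mu_i<-\deg\Delta(a)$.

Call $a$ {\em admissible} if $\Delta(a)\geq0$ and $\eta$ maps to zero in $H^1(X,W_a(\lfloor\Delta(a)\rfloor))$. This property is preserved when $a$ increases. It holds for $|a|\gg0$, because $J\subseteq\sqrt I$. It fails for $a=0$, because $1\notin I$. On a bounded region it is constant on the cells of a finite arrangement of rational hyperplanes. Hence
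$$c^I_\infty(J):=\sup\{|a|\mid a\text{ is not admissible}\}$$
is rational.

Choose the spread so that $R_s$ is normal and the points of $\Sigma$ stay distinct. We also require that it preserves the syzygy sequence, the HN filtration of $W$ (\cite{Mar}), and the set of admissible vectors. The last requirement involves only finitely many cohomology classes. Write $p=p_s$ and $q=p^e$, and drop $s$ from the notation for bundles. By \cite[Corollary~2.5]{L} there is a constant $C$, independent of $s$, such that the HN slopes of the $e$-th Frobenius pull back of the $i$-th HN quotient lie within $Cq/p$ of $q\mu_i$.

\vspace{5pt}
\noindent{\bf Claim}.\quad Let $a\in\D^l$ satisfy $|\deg\Delta(a)+\mu_i|>(C+\deg\Sigma+2g)/p$ for all $i$. Then $f^a\in I_sR_s^\infty$ if and only if $a$ is admissible.

\vspace{5pt}
Both conditions require $\Delta=\Delta(a)\geq0$, so we assume this. As in (\ref{member}), the first condition says that $F^{e*}\eta$ vanishes in $H^1(X,(F^{e*}W)(q\Delta))$ for $e\gg0$. The kernel of $(F^{e*}W)(q\Delta)\to(F^{e*}W_a)(q\Delta)$ has slopes tending to infinity with $e$. So we may replace $\eta$ by its image in $H^1(X,W_a)$. Thus admissibility implies the first condition.

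Conversely, let $0\to W_a\to E\to\sO_X\to0$ be the extension given by this image. Suppose that $F^{e*}E$ has a rational section lifting $1$ with poles bounded by $q\Delta$, where $e\geq1$. Its derivative for the canonical connection is a global section of
$$(F^{e*}W_a)(\lfloor q\Delta\rfloor+\Sigma)\otimes\omega_X.$$
By the hypothesis on $a$, all HN slopes of this bundle are negative. So the derivative is zero. By Cartier descent the section comes from a rational section of $F^{(e-1)*}E$ lifting $1$, with poles bounded by $(q/p)\Delta$. Repeating this, we reach such a section of $E$ with poles bounded by $\lfloor\Delta\rfloor$. So $a$ is admissible, and the claim is proved.

\vspace{5pt}
\noindent(1)\quad The claim excludes only values of $\deg\Delta(a)$ in a fixed number of intervals of length $O(1/p)$. So there is a constant $C'$ with the following property: every $a$ with $|a|>C'/p$ dominates some $a'\in\D^l$ which satisfies the hypothesis of the claim and has $|a'|\geq|a|-C'/p$. Both conditions in the claim are preserved when $a$ increases. By Lemma~\ref{perf}, $|c^{I_s}(J_s)-c^I_\infty(J)|\leq C'/p$.

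\vspace{5pt}
\noindent(2)\quad By (\ref{scale}) and (\ref{lp}), some $p^ec^{I_s}(J_s)$ is the value of $|a|$ at a vertex of a polytope. The linear parts of its defining inequalities come from a finite list independent of $s$. These are the coordinates $a_j$, the coefficients of $\sum a_j\dv f_j$, and the degree of this divisor. The constant terms lie in $\frac1{n!}\Z[1/p]$.

By Cramer's rule there is an integer $b>0$, independent of $s$, with $b\,c^{I_s}(J_s)\in\Z[1/p]$. If $p$ does not divide the denominator of $c^{I_s}(J_s)$, then $c^{I_s}(J_s)\in\frac1b\Z$. For $p\gg0$, part (1) then forces $c^{I_s}(J_s)=c^I_\infty(J)$.
\end{proof}

\end{document}
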